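\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\1}{\mathds{1}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{All limiting genealogies of a population with dormancy,\\ and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each year, $N$ dormant individuals wake up at independent random times and found Yule processes, and $N$ of their descendants are sampled to start the next year. Cordero, Gonz\'alez Casanova, Schweinsberg and Wilke-Berenguer determined which $\Lambda$-coalescents can describe the genealogy of this population. We determine all possible limits, on every time scale, and we give necessary and sufficient conditions on the wake-up distribution for convergence to each of them. The limits that are not $\Lambda$-coalescents run in discrete time and are built from countably many layers of Poisson--Kingman partitions. If the law of the time spent awake does not depend on $N$, then convergence is equivalent to a regular variation condition, and only Kingman, beta and Poisson--Dirichlet limits occur. The results extend to other growth mechanisms, and they yield a converse to Schweinsberg's theorem on populations obtained from supercritical Galton--Watson processes.
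\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 60J90; Secondary 60F05, 60J80, 92D25

{\it Key words and phrases}: dormancy, exchangeable coalescent, domain of attraction, Poisson--Kingman partition}

\section{Introduction}

Many populations alternate between a dormant stage and a season of exponential growth. Growth amplifies differences in the times at which individuals leave dormancy, and Wright and Vetsigian \cite{wv19} found that this effect largely accounts for the heavy-tailed family sizes in their bacterial experiments. Cordero, Gonz\'alez Casanova, Schweinsberg and Wilke-Berenguer \cite{cgsw} studied the consequences for the genealogy. Their main result, Theorem 1.4 of \cite{cgsw}, lists the measures $\Lambda$ for which the $\Lambda$-coalescent of \cite{pit99,sag99} can be the limit of the ancestral process. This is not a list of all limits, because Theorem 1.2 of the same paper exhibits limits in discrete time. Nor does it say which wake-up distributions lead to a given limit.

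Other work on populations with independent family sizes gives sufficient conditions under tail assumptions. Schweinsberg \cite{sch03} treated power tails. Huillet and M\"ohle \cite{hm22} treated regularly varying tails when the sampling is with replacement, and conjectured that their theorem also holds in Schweinsberg's model. Siri-J\'egousse and Wences \cite{sw} gave conditions under which the two sampling schemes have the same limit. Levien \cite{lev} obtained beta coalescents from family sizes whose logarithms have stretched exponential tails on an $N$-dependent scale.

The aim of this paper is to solve the limit problem for the model of \cite{cgsw} without any assumption on the wake-up distribution or on the form of the limit. We identify every limit and its domain of attraction. The main new difficulty arises when coalescence takes a bounded number of years. The size of the population before sampling may then fluctuate over infinitely many orders of magnitude, so that no normalization makes it converge.

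\subsection{The model}\label{modelsec}

A year has length $T_N$ and starts with $N$ dormant individuals. They wake up at i.i.d.\ times $\tau_{1,N},\dots,\tau_{N,N}\in[0,t_N]$, where $t_N\le T_N$. The interval $(t_N,T_N]$ is called the summer. From time $\tau_{i,N}$ on, the family of individual $i$ grows as a Yule process with rate $\lambda_N$, and it has size $X_{i,N}$ at time $T_N$. A uniform sample of $N$ of the $S_N=X_{1,N}+\dots+X_{N,N}$ individuals starts the next year. Different years are independent.

The parameters enter only through the law of
$$M_N\coloneqq e^{\lambda_N(T_N-\tau_{1,N})},$$
since, given $M_N$, the variable $X_{1,N}$ is geometric on $\{1,2,\dots\}$ with mean $M_N$. Every bounded random variable with values in $[1,\infty)$ can occur as $M_N$, and we allow unbounded ones as well. We assume that $P(M_N>1)>0$, as otherwise lineages never merge. For $x>0$, let
$$L_N(x)\coloneqq N\,E\Big[1\wedge\frac{M_N}{x}\Big].$$
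For $0<v<N$, the equation $L_N(x)=v$ has a unique solution $x_N(v)$, and $x_N(v)\ge N/v$. We write $a_N\coloneqq x_N(1)$.

Sample $n$ individuals, and let $\Psi_{n,N}(d)$ be the partition of $\{1,\dots,n\}$ that groups them by their ancestors $d$ years earlier. This is a Markov chain on the set $\cP_n$ of such partitions. Let $c_N$ be the probability that two given lineages merge in one step. Convergence of processes indexed by $t\ge0$ means weak convergence in the Skorohod space $\Db_{\cP_n}[0,\infty)$. We say that \emph{the genealogy converges} if $(\Psi_{n,N}(\lfloor t/c_N\rfloor))_{t\ge0}$ converges for every $n$.

Two kinds of limit will appear. In the $\Lambda$-coalescent, any given $k$ out of $n$ blocks merge at rate $\int y^{k-2}(1-y)^{n-k}\Lambda(\dd y)$. A \emph{discrete-time coalescent} is specified by its \emph{merger law}, which is the law of a random sequence $P_1\ge P_2\ge\dots\ge0$ with sum at most $1$. At each step a new copy of this sequence is drawn. Each block independently picks the index $i$ with probability $P_i$, and no index with probability $1-\sum_iP_i$. Blocks that pick the same index merge.

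We state the classification in Section \ref{allsub} and the domains of attraction in Section \ref{doasub}. Sections \ref{fixsub}--\ref{growthsub} concern fixed distributions, the summer, and other growth mechanisms. Sections \ref{prelimsec} and \ref{layersec} contain preliminary results. We prove Theorem \ref{discthm} in Section \ref{discsec}, Theorem \ref{contthm} and Proposition \ref{summer} in Section \ref{contsec}, Theorem \ref{allthm} in Section \ref{classsec}, and Theorem \ref{fixthm} and Corollary \ref{gwcor} in Section \ref{fixsec}.

\subsection{A characterization of all possible limits}\label{allsub}

Let $W$ be exponential with mean $1$. For $0<\kappa<\infty$, set
$$Y_\kappa\coloneqq\frac{\kappa W}{1+\kappa W},\qquad \mu(\kappa)\coloneqq E[Y_\kappa^2],\qquad \Lambda_\kappa(\dd y)\coloneqq\frac{y^2P(Y_\kappa\in\dd y)}{\mu(\kappa)},$$
and let $\Lambda_0\coloneqq\delta_0$ and $\Lambda_\infty\coloneqq\delta_1$. For a probability measure $\pi$ on $[0,\infty]$, write $\Lambda_\pi\coloneqq\int\Lambda_\kappa\,\pi(\dd\kappa)$. These are the probability measures found in \cite{cgsw}.

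We now describe the remaining limits. A \emph{type} is a pair $\theta=(b,\eta)\ne(0,0)$, where $b\ge0$ and $\eta$ is a measure on $(0,\infty)$ with $\int(1\wedge\kappa)\,\eta(\dd\kappa)<\infty$. We identify $(b,\eta)$ with its dilations $(tb,\eta(\cdot/t))$, $t>0$. The \emph{length} $|\theta|$ is the total mass of $\eta$ if $b=0$, and is infinite if $b>0$. A \emph{layer system} $\cL$ is a possibly empty family of disjoint open intervals $I\subset(0,\infty)$, called layers, each carrying a type $\theta_I=(b_I,\eta_I)$ whose length equals the length $|I|$ of $I$.

To define the merger law $\cQ_\cL$, let $\Gamma$ be exponential with mean $1$.
\begin{itemize}
\item If $\Gamma$ lies in no layer, take the sequence $(1,0,0,\dots)$.
\item If $\Gamma\in I$, let $(\kappa_i)$ be a Poisson process with intensity $\eta_I$, conditioned to be nonempty if $I$ is bounded. Let $(W_i)$ be independent copies of $W$, and take the decreasing rearrangement of
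$$\frac{\kappa_iW_i}{b_I+\sum_j\kappa_jW_j},\qquad i\ge1.$$
\end{itemize}
The \emph{trivial} system has the single layer $(0,\infty)$, of type $(1,0)$. It is the only system that produces no mergers.

\begin{thm}\label{allthm}
Let $\rho_N>0$. Suppose that $(\Psi_{n,N}(\lfloor\rho_Nt\rfloor))_{t\ge0}$ converges for every $n$, and that the limit for $n=2$ is not almost surely constant. Then there is a $\rho>0$ such that one of the following holds.
\begin{enumerate}
\item The limits are $(\Psi_n(\rho t))_{t\ge0}$, where $\Psi_n$ is the $\Lambda_\pi$-coalescent for some probability measure $\pi$ on $[0,\infty]$.
\item The limits are $(\Psi_n(\lfloor\rho t\rfloor))_{t\ge0}$, where $\Psi_n$ is the discrete-time coalescent with merger law $\cQ_\cL$ for some nontrivial layer system $\cL$.
\end{enumerate}
Conversely, each of these processes is the limit for some choice of $(\rho_N)$ and of bounded $M_N$.
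\end{thm}

To see where the layers come from, measure a wake-up time by the expected number of individuals who wake up before it. On this scale the first individual wakes up at approximately $\Gamma$. A layer is a range of wake-up times whose expected family sizes are comparable. Families from an earlier layer are infinitely larger than families from a later one, so only the first occupied layer is visible in the sample. An individual who wakes up first and outside all layers has no competitor. The constant $b_I$ accounts for the many families that are individually negligible.

We add some remarks and examples.
\begin{enumerate}
\item The first alternative is essentially due to \cite{cgsw}, where Lemma 2.6 also excludes simultaneous mergers when $c_N\to0$. The second alternative is the new part.
\item A single layer $(0,\infty)$ gives the normalized jumps of a subordinator, that is, a Poisson--Kingman partition \cite{king75,pit03}, possibly with dust. For example, let $\tau_{1,N}$ be uniform on $[0,T_N]$, with $N/(\lambda_NT_N)\to\vartheta\in(0,\infty)$. Then $b=0$ and $\eta(\dd\kappa)=\vartheta\kappa^{-1}\1_{\{\kappa<1\}}\dd\kappa$. The points $\kappa_iW_i$ have intensity $\vartheta z^{-1}e^{-z}\dd z$, so the merger law is the Poisson--Dirichlet law $\mathrm{PD}(0,\vartheta)$. This reflects the link between Yule processes with immigration and the Ewens sampling formula \cite{tav87}.
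\item Two layers already appear in the two-point model of \cite{cgsw} if early risers are not assumed to be rare. Let $M_N=N^2$ with probability $r/N$, and $M_N=1$ otherwise. The layers are $(0,r)$, of type $(0,r\delta_1)$, and $(r,\infty)$, of type $(1,0)$. In general there can be infinitely many layers, and their complement can be a Cantor set of positive measure.
\end{enumerate}

\subsection{Domains of attraction}\label{doasub}

Let $w(m)\coloneqq1-1/m$. Define a number $\gamma_N$ and a probability measure $\pi_N$ by
\begin{equation}\label{pidef}
\gamma_N\,\pi_N(A)\coloneqq N\,E\big[w(M_N)\,\mu(M_N/a_N);\ M_N/a_N\in A\big],\qquad A\subset[0,\infty].
\end{equation}

\begin{thm}\label{contthm}
We have $c_N\to0$ if and only if $\gamma_N\to0$. In this case $c_N\sim\gamma_N$, and the genealogy converges if and only if $\pi_N$ converges weakly on $[0,\infty]$. If $\pi_N\to\pi$, the limit is the $\Lambda_\pi$-coalescent, and different $\pi$ give different limits.
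\end{thm}

Lemma 2.7 of \cite{cgsw} gives a related criterion, in terms of the tail of $X_{1,N}$, the quantity $c_N$, and a normalizing sequence built from the median of the total offspring number. In Theorem \ref{contthm}, both the criterion and the time scale are computed directly from the law of $M_N$.

For the discrete-time limits, define the random function
$$F_N(y)\coloneqq L_N\big(y\,x_N(\Gamma)\big)-\Gamma,\qquad y>0,$$
with $F_N\coloneqq0$ if $\Gamma\ge N$. For a pair $\theta=(b,\eta)$, let
$$\ell_\theta(x)\coloneqq\frac bx+\int\Big(1\wedge\frac\kappa x\Big)\eta(\dd\kappa).$$
If $I=(l,r)$ is a layer and $v\in I$, let $x_I(v)$ be the unique solution of $l+\ell_{\theta_I}(x)=v$. Set $F_\cL(y)\coloneqq l+\ell_{\theta_I}(y\,x_I(\Gamma))-\Gamma$ if $\Gamma\in I$, and $F_\cL\coloneqq0$ if $\Gamma$ lies in no layer. This does not depend on the representatives chosen for the types. Finally, the \emph{weight} of a type $\theta$ in $\cL$ is the probability that $\Gamma$ lies in a layer of type $\theta$.

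\begin{thm}\label{discthm}
The chains $(\Psi_{n,N}(d))_{d\ge0}$ converge in distribution for every $n$ if and only if the finite-dimensional distributions of $F_N$ converge. The limit has merger law $\cQ_\cL$ if and only if these distributions converge to those of $F_\cL$. Moreover, $\cQ_\cL=\cQ_{\cL'}$ if and only if every type has the same weight in $\cL$ and in $\cL'$.
\end{thm}

Together, the two theorems show that the genealogy converges exactly when either $\gamma_N\to0$ and $\pi_N$ converges, or $\gamma_N\not\to0$ and $F_N$ converges.

\subsection{Distributions that do not depend on $N$}\label{fixsub}

Suppose that the birth rate is $\lambda$ and that the time $\zeta$ spent awake has a fixed law, so that $M_N$ is distributed as $M=e^{\lambda\zeta}$. We write $\mathrm{PD}(\alpha,0)$ for the law of the ranked normalized jumps of an $\alpha$-stable subordinator on $[0,1]$, and $\mathrm{PD}(0,0)$ for the point mass at $(1,0,0,\dots)$.

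\begin{thm}\label{fixthm}
Suppose $M_N=_dM$ for all $N$. The genealogy converges if and only if one of the following holds.
\begin{enumerate}
\item $E[M^2;M\le x]$ is slowly varying at infinity. The limit is then Kingman's coalescent.
\item $P(M>x)$ is regularly varying with index $-\alpha$, where $1\le\alpha<2$. The limit is then the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent.
\item $P(M>x)$ is regularly varying with index $-\alpha$, where $0\le\alpha<1$. The chains $(\Psi_{n,N}(d))_{d\ge0}$ then converge to the discrete-time coalescent with merger law $\mathrm{PD}(\alpha,0)$.
\end{enumerate}
The same is true if $M_N=_dM\wedge K_N$, provided that $N^2P(M>K_N)\to0$.
\end{thm}

Theorem 1.2 of \cite{cgsw} is the sufficiency in the special case $P(M>x)\sim cx^{-\alpha}$. The third case is closely related to a known result: for i.i.d.\ positive $X_i$, the mean of $\sum_{i\le N}X_i^2/(\sum_{i\le N}X_i)^2$ has a positive limit exactly when the tail is regularly varying with index in $(-1,0]$; see \cite{fjt,mz}.

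\subsection{The exact effect of the summer}

Let $u_N\coloneqq\lambda_N(T_N-t_N)$. We mark with a hat the quantities for the model in which the year ends at time $t_N$, so that $M_N=e^{u_N}\hat M_N$. Since $F_N=\hat F_N$, the summer never changes a discrete-time limit. In continuous time it adds a Kingman component.

\begin{prop}\label{summer}
Suppose that $\hat c_N\to0$, and let $k_N\coloneqq2(1-e^{-u_N})/\hat a_N$. Then $c_N\sim\hat c_N+k_N$. If the genealogy without summer converges to the $\hat\Lambda$-coalescent and $k_N/\hat c_N\to k<\infty$, then $(\Psi_{n,N}(\lfloor t/\hat c_N\rfloor))_{t\ge0}$ converges to the $(\hat\Lambda+k\delta_0)$-coalescent.
\end{prop}

In particular, the limit on the time scale $1/\hat c_N$ is unchanged if and only if $k_N/\hat c_N\to0$. Proposition 1.3 of \cite{cgsw} gave a sufficient condition.

\subsection{Other growth mechanisms}\label{growthsub}

A \emph{growth law} is a measurable family $(Z_m)_{m\ge1}$ of positive integer-valued random variables with $E[Z_m]=m$ that satisfies the following conditions, in which $(z)_k$ denotes the falling factorial.
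\begin{itemize}
\item[(A1)] As $m\to\infty$, $Z_m/m$ converges in distribution to some $W$ with $P(W>0)=1$.
\item[(A2)] $\displaystyle\lim_{K\to\infty}\sup_{m>1}E[(Z_m)_2;Z_m>Km]\big/E[(Z_m)_2]=0$.
\end{itemize}
Let $\eta^W$ be the image of $\eta(\dd\kappa)P(W\in\dd z)$ under $(\kappa,z)\mapsto\kappa z$. We also consider the condition
\begin{itemize}
\item[(A3)] The map $\eta\mapsto\eta^W$ is injective on measures with $\int(1\wedge\kappa^2)\,\eta(\dd\kappa)<\infty$.
\end{itemize}
We generalize the model by letting $X_{1,N}$ have the law of $Z_m$ given $M_N=m$. In all definitions above, we use the $W$ from (A1) and $w(m)\coloneqq E[(Z_m)_2]/(m^2E[W^2])$. For Yule growth this changes nothing.

\begin{thm}\label{genthm}
Theorem \ref{allthm} holds for every growth law. Theorems \ref{contthm}, \ref{discthm} and \ref{fixthm} hold for every growth law that satisfies \textup{(A3)}.
\end{thm}

We give all proofs in this generality. There are three main examples, which are checked in Lemma \ref{examples}.
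\begin{enumerate}
\item \emph{Yule growth} satisfies (A1)--(A3).
\item \emph{Rounding}, where $Z_m\in\{\lfloor m\rfloor,\lceil m\rceil\}$, satisfies (A1)--(A3) with $W=1$. Taking $M_N=X_{1,N}$, we see that our theorems apply to \emph{every} triangular array of i.i.d.\ positive integer family sizes, with no moment assumption.
\item \emph{Bellman--Harris growth} satisfies (A1) and (A2). Here a cell divides after a time with an arbitrary continuous distribution, into a number $\chi\ge2$ of cells with $E[\chi^2]<\infty$, and $Z_m$ is the size of a family at a time when its mean is $m$.
\end{enumerate}
We do not treat triangular arrays in which families can die out. For a fixed offspring law, however, this restriction can be removed.

\begin{cor}\label{gwcor}
Let the family sizes be independent copies of a nonnegative integer-valued random variable $X$ with $1<E[X]\le\infty$. When $S_N<N$, let the next generation be formed by any exchangeable rule. Then the genealogy converges if and only if $X$ satisfies one of the three conditions of Theorem \ref{fixthm}, and the limits are the ones stated there.
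\end{cor}

This is the model of \cite{sch03}. The sufficiency gives the limits conjectured in \cite{hm22}, and the necessity is a converse to Theorem 4 of \cite{sch03}.

\section{Cannings models with independent family sizes}\label{prelimsec}

We often drop the index $N$ from $X_{i,N}$, $S_N$ and $M_N$. The letter $C$ denotes constants that may change from line to line. All results below also hold along subsequences of $N$.

The partition $\Psi_{n,N}(1)$ is obtained by drawing $n$ of the $S$ individuals without replacement and grouping them by family. For $\xi\in\cP_n$ other than the partition into singletons, let $q_{n,N}(\xi)\coloneqq P(\Psi_{n,N}(1)=\xi)/c_N$, which lies in $[0,1]$.

\begin{lemma}\label{onestep}
The genealogy converges if and only if $c_N$ and all the $q_{n,N}(\xi)$ converge, say to $c$ and $q_n(\xi)$. If $c=0$, the limit is the continuous-time chain with merger rates $q_n(\xi)$. If $c>0$, it is the chain with merger probabilities $cq_n(\xi)$ that takes its steps at the times $c,2c,\dots$.
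\end{lemma}

\begin{proof}
The sufficiency is the standard convergence theorem for ancestral processes of Cannings models; see \cite[Theorem 2.1]{mosa01}. For the necessity, note that the numbers $c_N$ and $q_{n,N}(\xi)$ are bounded, and that the limit process determines $c$ and $q_n$ through the time and the outcome of its first jump. Hence all subsequential limits of these numbers agree.
\end{proof}

\begin{lemma}\label{growth}
For a growth law, $m(m-1)\le E[(Z_m)_2]\le Cm(m-1)$, and the family $((Z_m/m)^2)_{m\ge1}$ is uniformly integrable. Hence $E[W]=1$, $E[W^2]<\infty$, and $w(m)\to1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. If $K$ makes the supremum in (A2) at most $1/2$, then $E[(Z_m)_2]\le2E[(Z_m)_2;Z_m\le Km]\le2Km(m-1)$. Since $z^2\le2(z)_2$ for $z\ge2$, uniform integrability now follows from (A2).
\end{proof}

By dominated convergence, $\mu(\kappa)/(1\wedge\kappa)^2$ extends to a positive continuous function on $[0,\infty]$, with value $E[W^2]$ at $0$, and $\kappa\mapsto\Lambda_\kappa$ is weakly continuous on $[0,\infty]$. Also, $\mu(t\kappa)/\mu(\kappa)$ lies between $1$ and $t^2$ for all $t,\kappa>0$.

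\begin{lemma}\label{examples}
The three examples in Section \ref{growthsub} have the stated properties.
\end{lemma}

\begin{proof}
For Yule growth, (A1) is classical. We have $E[(Z_m)_2]=2m(m-1)$ and $E[(Z_m)_3]=6m(m-1)^2$, so the supremum in (A2) is at most $3/(K-2)$ for $K>2$. Moreover, $\eta^W(y,\infty)=\int e^{-y/\kappa}\eta(\dd\kappa)$, so (A3) follows from the uniqueness of Laplace transforms. For rounding, (A1) and (A3) are clear, and (A2) holds because $Z_m\le2m$.

For Bellman--Harris growth, $Z_m/m$ converges in $L^2$ to a limit that is positive on the event of survival, which here has probability one \cite[Section IV.11]{an72}. As $Z_m$ is nondecreasing in $m$, the family $((Z_m/m)^2)$ is uniformly integrable, and this gives (A2) over $m\ge2$. For $m<2$, the first division has occurred with probability at most $m-1$. Given that it has, $Z_m$ is stochastically dominated by a sum of $\chi$ independent copies of $Z_2$, which is square integrable. Since $E[(Z_m)_2]\ge m-1$, this gives (A2) over $m<2$.
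\end{proof}

For $s>0$ and a pair $\theta=(b,\eta)$, define finite measures on $[0,\infty]$ by
$$\sigma_N^s(A)\coloneqq NE[1\wedge(M/s);\ M/s\in A],\qquad \sigma_\theta\coloneqq b\delta_0+(1\wedge\kappa)\,\eta(\dd\kappa).$$
The functions $f_y(\kappa)\coloneqq(1\wedge(\kappa/y))/(1\wedge\kappa)$, $y>0$, extend continuously to $[0,\infty]$, and
\begin{equation}\label{fy}
\int f_y\,\dd\sigma_N^s=L_N(sy),\qquad\int f_y\,\dd(\sigma_\theta+l\delta_\infty)=l+\ell_\theta(y).
\end{equation}
The function $y(l+\ell_\theta(y))$ tends to $b$ as $y\to0$ and has left derivative $l+\eta[y,\infty)$. So the integrals of the $f_y$ determine a finite measure on $[0,\infty]$. Since $f_1=1$, compactness shows that finite measures on $[0,\infty]$ converge weakly if and only if their integrals of each $f_y$ converge.

The next lemma is a version of the classical limit theorem for triangular arrays.

\begin{lemma}\label{array}
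Suppose that $s_N\to\infty$ and $\sigma_N^{s_N}\to\sigma_\theta$. Let $(\kappa_i)$ be a Poisson process with intensity $\eta$. Then, jointly in $k\ge1$,
$$\sum_{i=1}^N(X_i/s_N)^k\ \Rightarrow\ b\1_{\{k=1\}}+\sum_i(\kappa_iW_i)^k.$$
\end{lemma}

\begin{proof}
Let $p(z)=t_1z+\dots+t_nz^n$ with positive coefficients. For $\kappa\ge1/s_N$, let
$$g_N(\kappa)\coloneqq E\big[1-e^{-p(Z_{s_N\kappa}/s_N)}\big]\big/(1\wedge\kappa).$$
These functions are uniformly bounded, because $1-e^{-p(z)}\le C(1\wedge z)$. Define $g(\kappa)\coloneqq E[1-e^{-p(\kappa W)}]/(1\wedge\kappa)$, with $g(0)=t_1$ and $g(\infty)=1$. If $\kappa_N\to\kappa$ in $[0,\infty]$, then $g_N(\kappa_N)\to g(\kappa)$. For $\kappa>0$ this follows from (A1). For $\kappa=0$ it holds because the variables $Z_m/m$ are uniformly integrable with mean $1$. Therefore $\int g_N\,\dd\sigma_N^{s_N}\to\int g\,\dd\sigma_\theta$, and
$$E\Big[e^{-\sum_ip(X_i/s_N)}\Big]=\Big(1-\frac1N\int g_N\,\dd\sigma_N^{s_N}\Big)^N\to\exp\Big(-t_1b-\int E\big[1-e^{-p(\kappa W)}\big]\eta(\dd\kappa)\Big).$$
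By Campbell's formula, this is the Laplace transform of the claimed limit.
\end{proof}

\section{Layer systems}\label{layersec}

\subsection{A compact parametrization}

Let $\cG$ be the set of nondecreasing right-continuous functions $G:(0,\infty)\to[0,\infty)$ with $G(v)\le v$ for all $v$. Convergence in $\cG$ means convergence at the continuity points of the limit. By Helly's theorem, every sequence in $\cG$ has a convergent subsequence.

For a type $\theta=(b,\eta)$, the function $\ell_\theta$ is locally Lipschitz, with $\ell_\theta(0+)=|\theta|$ and $\ell_\theta(\infty)=0$. For almost every $x$,
\begin{equation}\label{deriv}
-x\ell_\theta'(x)=\ell_\theta(x)-\eta[x,\infty)=\frac1x\Big(b+\int_{(0,x)}\kappa\,\eta(\dd\kappa)\Big),
\end{equation}
and the right-hand side is positive exactly when $\ell_\theta(x)<|\theta|$. In particular, $x_I$ is well defined, continuous and strictly decreasing on $I$. To a layer system we associate the function
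$$G(v)\coloneqq\begin{cases}l+\eta_I[x_I(v),\infty)&\text{if $v$ lies in a layer }I=(l,r),\\ v&\text{if $v$ lies in no layer.}\end{cases}$$
On a layer we have $l\le G(v)<v$, so $G\in\cG$. By \eqref{deriv}, for $u<v$ in $I$,
\begin{equation}\label{ode}
\frac{x_I(v)}{x_I(u)}=\exp\Big(-\int_u^v\frac{\dd z}{z-G(z)}\Big).
\end{equation}

\begin{lemma}\label{bij}
This correspondence is a bijection between layer systems and $\cG$.
\end{lemma}

\begin{proof}
The layers are the components of $\{v:G(v)<v\}$. Equation \eqref{ode} determines $x_I$ up to a constant factor, and hence $\theta_I$ up to dilation. So the map is injective.

Now let $G\in\cG$. The function $v-G(v)$ is lower semicontinuous, so $\{v:G(v)<v\}$ is open. Let $I=(l,r)$ be one of its components. Then $G(l+)=l$, and $G(r)=r$ if $r<\infty$. Fix $v_0\in I$, and for finite $v\in(l,r]$ define
$$x(v)\coloneqq\exp\Big(-\int_{v_0}^v\frac{\dd z}{z-G(z)}\Big).$$
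If $G$ jumps at $r$, then the integrand is bounded just to the left of $r$, so $x(r)>0$. Hence the image $\eta$ of the measure $\dd G$ on $(l,r]$ under $x$ is a measure on $(0,\infty)$. It satisfies $\eta[x(v),\infty)=G(v)-l$ for $v\in I$.

Let $h(v)\coloneqq x(v)(v-G(v))$. Integration by parts gives $\dd h=-x\,\dd G$ on $I$. If $r<\infty$, then $h(r-)=x(r)(G(r)-G(r-))$, and we set $b=0$. If $r=\infty$, we set $b=\lim_{v\to\infty}h(v)$. In both cases,
$$x(v)(v-G(v))=b+\int_{(0,x(v))}\kappa\,\eta(\dd\kappa),\qquad v\in I.$$
Dividing by $x(v)$ and adding $G(v)$ gives $v=l+\ell_{(b,\eta)}(x(v))$. Thus $(b,\eta)$ is a type. Its length is $r-l$: if $r<\infty$ this is the mass of $\eta$, and if $r=\infty$ we let $v\to\infty$ in the last identity. These intervals and types form a layer system whose function is $G$.
\end{proof}

The trivial system corresponds to $G=0$, and the empty system to $G(v)=v$. The law of $M_N$ also defines a system. It has the single layer $(0,N)$, of type $(0,NP(M_N\in\cdot))$, for which $\ell_\theta=L_N$ and $x_I=x_N$. Its function is
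\begin{equation}\label{GN}
G_N(v)=NP\big(M_N\ge x_N(v)\big)\ \text{ for }v<N,\qquad G_N(v)=v\ \text{ for }v\ge N.
\end{equation}

\subsection{Uniqueness}

For a single subordinator without drift, it is known that the law of the normalized jumps determines the L\'evy measure up to dilation; see \cite[Section 4]{pit03}. We include an argument for this case in the next proof.

\begin{lemma}\label{unique}
Two layer systems $\cL$ and $\cL'$ have the same weights if and only if $F_\cL=_dF_{\cL'}$. In this case $\cQ_\cL=\cQ_{\cL'}$. Under \textup{(A3)}, the equality $\cQ_\cL=\cQ_{\cL'}$ implies that the weights are the same.
\end{lemma}

\begin{proof}
Given $\Gamma\in I=(l,r)$, the variable $\Gamma-l$ is an exponential variable conditioned to be less than $|\theta_I|$. So the conditional laws of $F_\cL$ and of $(P_i)$ depend only on $\theta_I$, and the weights determine both laws. Conversely, on $\{\Gamma\in I\}$ the function $F_\cL-F_\cL(\infty)$ equals $\ell_\theta$ for a representative $\theta$ of $\theta_I$. Hence the law of $F_\cL$ determines the weights.

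It remains to recover the weights from $\cQ_\cL$ under (A3). Note that the points $\kappa_iW_i$ form a Poisson process with intensity $\eta_I^W$.

\emph{The unbounded layer.} There is at most one. Almost surely, $\Gamma$ lies in it exactly when $\sum_iP_i<1$ or infinitely many $P_i$ are positive. So $\cQ_\cL$ determines its weight and the conditional law of $(P_i)$, under which we now work.

If $b>0$, choose the representative with $b=1$. Then the positive numbers among $P_i/(1-\sum_jP_j)$ form a Poisson process with intensity $\eta^W$, and (A3) determines $\eta$.

If $b=0$, let $H(y)\coloneqq\eta^W(y,\infty)$ and $Q(u)\coloneqq\inf\{y:H(y)\le u\}$. The ranked points are $Q(\Gamma_1),Q(\Gamma_2),\dots$, where $(\Gamma_k)$ is a unit rate Poisson process. For $0<z<1$ we have $H(zQ(u))>u$, and therefore
$$P(P_{k+1}\le zP_k)=P\big(\Gamma_{k+1}\ge H(zQ(\Gamma_k))\big)=\int_0^\infty\frac{u^{k-1}}{(k-1)!}\,e^{-H(zQ(u))}\,\dd u.$$
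The measure $e^{-H(zQ(u))}\dd u$ is dominated by $e^{-u}\dd u$, so it is determined by its moments. Thus $H(zQ(u))$ is determined for almost every $u$ and all rational $z\in(0,1)$. Since $Q(u')/Q(u)\le z$ if and only if $H(zQ(u))\le u'$, the function $Q$ is determined up to a constant factor. By (A3), the type is determined.

\emph{The bounded layers.} For such a layer $I=(l_I,r_I)$, let $z_1,z_2,\dots$ be i.i.d.\ with law $\eta_I^W/|I|$, and let $\nu_I$ be the law of $(z_i/z_1)_{i\ge2}$. For $k\ge2$, let $A_k$ be the event that exactly $k$ of the $P_i$ are positive and their sum is $1$. On $A_k$, list these $k$ numbers in uniformly random order as $P_1',\dots,P_k'$. For $2\le j\le k$ and a Borel set $A$ that involves only the coordinates $2,\dots,j$,
$$k!\,P\big(A_k,\ (P_i'/P_1')_{2\le i\le j}\in A\big)=\sum_{I\text{ bounded}}e^{-r_I}|I|^k\,\nu_I(A).$$
As $k\ge j$ varies, these are the moments of the measure $\sum_Ie^{-r_I}|I|^j\nu_I(A)\,\delta_{|I|}$. This measure has a finite exponential moment, because $\sum_Ie^{-r_I}(e^{|I|}-1)\le1$, so the moments determine it. It follows that $\cQ_\cL$ determines the measure $\sum_{I:|I|=t}e^{-r_I}\nu_I$ for every $t$.

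Under $\nu_I$, the empirical distribution of the coordinates converges almost surely to a dilation of $\eta_I^W/|I|$. By (A3), the laws $\nu_I$ for different types of the same length are therefore mutually singular. So $\sum_{I:\theta_I=\theta}e^{-r_I}$ is determined for each type $\theta$ of finite length. Multiplying by $e^{|\theta|}-1$ gives the weight of $\theta$.
\end{proof}

\section{Limits in discrete time}\label{discsec}

In Lemma \ref{scales} and Proposition \ref{mainprop}, we assume that $G_N\to G$. We let $\cL$ be the system corresponding to $G$, and $D\coloneqq\{v:G(v)=v\}$ the complement of its layers. All but countably many points of $D$ are accumulation points of $D$ from both sides. We call these points \emph{regular}.

\begin{lemma}\label{scales}
Let $y>0$. If $v$ lies in a layer $I=(l,r)$, then
$$L_N(y\,x_N(v))\to l+\ell_{\theta_I}(y\,x_I(v)),\qquad\frac{x_N(v')}{x_N(v)}\to\frac{x_I(v')}{x_I(v)}\quad\text{for }v'\in I.$$
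If $v$ is a regular point of $D$, then $L_N(y\,x_N(v))\to v$. In particular, $F_N(y)\to F_\cL(y)$ almost surely.
\end{lemma}

\begin{proof}
Let $[u,u']\subset I$. By lower semicontinuity, there is a $\delta>0$ such that $z-G(z)\ge3\delta$ on $[u,u'+\delta]$. For large $N$, we have $G_N(z)\le G(z+\delta)+\delta\le z-\delta$ for all $z\in[u,u']$. Applying dominated convergence to \eqref{ode} for $G_N$ gives the convergence of the ratios.

If instead $[u,u')$ contains a point $z_0\in D$, then $z-G(z)\le z-z_0$ for $z>z_0$. Fatou's lemma and \eqref{ode} then give
\begin{equation}\label{gap}
x_N(u')/x_N(u)\to0.
\end{equation}

Let $v\in I$ and $v^*\coloneqq l+\ell_{\theta_I}(y\,x_I(v))\in(l,r]$. If $l<z<v^*$, then $x_I(z)>y\,x_I(v)$. So for large $N$ we have $x_N(z)>y\,x_N(v)$, and hence $L_N(y\,x_N(v))\ge z$. If $z>v^*$ and $z\ne r$, then $\lim x_N(z)/x_N(v)<y$, where we use \eqref{gap} when $z>r$. So $L_N(y\,x_N(v))\le z$ for large $N$. This proves the claim for $v\in I$.

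If $v$ is regular, then by \eqref{gap} the ratio $x_N(z)/x_N(v)$ tends to infinity for $z<v$ and to zero for $z>v$. The same comparison gives the limit $v$.
\end{proof}

\begin{prop}\label{mainprop}
For every $n$, the chain $(\Psi_{n,N}(d))_{d\ge0}$ converges in distribution to the discrete-time coalescent with merger law $\cQ_\cL$.
\end{prop}

\begin{proof}
Fix $\xi\in\cP_n$, and let
$$R_N\coloneqq\prod_{B\in\xi}\ \sum_{i=1}^N(X_i/S)^{|B|},\qquad R\coloneqq\prod_{B\in\xi,\ |B|\ge2}\ \sum_iP_i^{|B|},$$
where $(P_i)$ is constructed from $\Gamma$ as in Section \ref{allsub}. Since $S\ge N$, sampling with and without replacement differ with probability at most $\binom n2/N$. Up to this error, $E[R_N]$ is the probability that each block of $\xi$ is contained in a block of $\Psi_{n,N}(1)$. Such probabilities determine the law of a random partition, so it suffices to show that $E[R_N]\to E[R]$.

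We use the usual quantile representation. Let $Q_N(u)\coloneqq\inf\{x:NP(M_N>x)\le u\}$, and let individual $i$ have conditional mean family size $Q_N(U_i)$, where $U_1,\dots,U_N$ are independent and uniform on $(0,N)$. The density $(1-u/N)^{N-1}$ of $U^*\coloneqq\min_iU_i$ converges to $e^{-u}$, so $U^*$ converges to $\Gamma$ in total variation. Because $0\le R_N\le1$, it is enough to prove that
$$E[R_N;U^*\in J]\to E[R;\Gamma\in J]$$
when $J=D$ and when $J$ is a layer.

\emph{The set $D$.} Let $u\in D$ be regular, and let $z>u$. There is a point of $D$ in $(u,z)$, so $G_N(z)>u$ for large $N$. By \eqref{GN}, this gives $Q_N(u)\ge x_N(z)\ge N/z$. Thus $Q_N(u)\to\infty$, and
$$u+\int_u^N\frac{Q_N(t)}{Q_N(u)}\,\dd t=L_N(Q_N(u))\le z.$$
As $z>u$ is arbitrary, the integral tends to zero. Now condition on $U^*=u$, and divide all family sizes by $Q_N(u)$. The family attached to $U^*$ converges in distribution to $W>0$. The other families have total mean $(N-1)/(N-u)$ times the above integral. Hence $R_N\to1$ in probability, and the claim for $D$ follows by integrating over $u$.

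\emph{A layer $I=(l,r)$.} Fix $v\in I$, let $s_N\coloneqq x_N(v)\to\infty$, and choose the representative $\theta=(b,\eta)$ of $\theta_I$ with $x_I(v)=1$. By Lemma \ref{scales} and \eqref{fy},
\begin{equation}\label{sigconv}
\sigma_N^{s_N}\to\sigma_\theta+l\delta_\infty.
\end{equation}
Hence $NP(M_N>ys_N)\to l+\eta(y,\infty)$ at continuity points $y$. It follows that $Q_N(u)/s_N\to\infty$ for $u<l$. Observe also that $\sigma_N^{s_N}$ is the image of the measure $(1\wedge(Q_N(u)/s_N))\,\dd u$ on $(0,N)$ under $Q_N/s_N$. We condition on $U^*>l$, an event whose probability tends to $e^{-l}$. The $U_i$ are then independent and uniform on $(l,N)$.

Suppose first that $r=\infty$. The contribution of $u\in(0,l)$ to $\sigma_N^{s_N}$ converges to $l\delta_\infty$, so the contribution of $u\in(l,N)$ converges to $\sigma_\theta$. Therefore Lemma \ref{array} applies to the conditioned model. Since $|\theta|=\infty$, we have $b+\sum_i\kappa_iW_i>0$ almost surely. The continuous mapping theorem gives $E[R_N\mid U^*>l]\to E[R\mid\Gamma\in I]$, as required.

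Suppose now that $r<\infty$, so that $b=0$ and $\eta$ has mass $r-l$. For almost every $u\in(l,r)$, we have $Q_N(u)/s_N\to Q(u-l)$, where $Q(t)\coloneqq\inf\{y>0:\eta(y,\infty)\le t\}$. The number of $U_i$ in $(l,r)$ converges to a Poisson variable with mean $r-l$, and given this number they are independent and uniform on $(l,r)$. By (A1), the corresponding values $X_i/s_N$ converge in distribution to the points $\kappa_iW_i$, where $(\kappa_i)$ is Poisson with intensity $\eta$. Moreover, by bounded convergence,
$$\int_r^N\Big(1\wedge\frac{Q_N(u)}{s_N}\Big)\dd u=v-\int_0^r\Big(1\wedge\frac{Q_N(u)}{s_N}\Big)\dd u\to v-l-\ell_\theta(1)=0.$$
By Jensen's inequality, the mean of $1\wedge\sum_{i:U_i>r}X_i/s_N$ is at most $N/(N-l)$ times the left-hand side. So the remaining families are negligible. Finally, $U^*\in I$ exactly when some $U_i$ lies in $(l,r)$, and the claim follows.
\end{proof}

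Only the trivial system produces no mergers. By the compactness of $\cG$, Proposition \ref{mainprop} therefore shows that
\begin{equation}\label{czero}
c_N\to0\quad\text{if and only if}\quad G_N\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{discthm}]
Every subsequence has a further subsequence along which $G_N$ converges, say to the function of $\cL$. Along it, $F_N\to F_\cL$ by Lemma \ref{scales}, and the chains converge to the coalescent with merger law $\cQ_\cL$ by Proposition \ref{mainprop}. By Kingman's correspondence between exchangeable partitions and their frequencies \cite[Chapter 2]{pit06}, the limit chains determine $\cQ_\cL$. So the chains converge if and only if all systems obtained in this way have the same $\cQ_\cL$, and $F_N$ converges if and only if they all give $F_\cL$ the same law. All assertions now follow from Lemma \ref{unique}.
\end{proof}

\section{Limits in continuous time}\label{contsec}

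As in \cite{sch03,cgsw}, the idea is to replace the total size of all families but one by a constant. We first treat a single family.

\begin{lemma}\label{single}
For each $k\ge2$, as $a\to\infty$,
$$\sup_{m>1}\left|\frac{E[(Z_m)_k/(Z_m+a)^k]}{w(m)\mu(m/a)}-\int y^{k-2}\Lambda_{m/a}(\dd y)\right|\to0.$$
\end{lemma}

\begin{proof}
It suffices to consider sequences with $a\to\infty$ and $m/a\to\kappa\in[0,\infty]$. If $\kappa>0$, then $m\to\infty$, so $w(m)\to1$, and the claim follows from (A1) and bounded convergence. If $\kappa=0$, then $w(m)\mu(m/a)\sim E[(Z_m)_2]/a^2$. For integers $z\ge2$, write $(z)_k/(z+a)^k=g(z)(z)_2/a^2$. Then $0\le g\le1$, and for each $K$ we have $g(z)\to\1_{\{k=2\}}$ uniformly over $z\le Km$. By (A2), the ratio in the lemma tends to $\1_{\{k=2\}}=\int y^{k-2}\Lambda_0(\dd y)$.
\end{proof}

Let $\eps_N\coloneqq NE[(1\wedge(M/a_N))^2]=\int(1\wedge\kappa)\,\sigma_N^{a_N}(\dd\kappa)$. Since $\sigma_N^{a_N}$ is a probability measure, $\eps_N\to0$ if and only if $\sigma_N^{a_N}\to\delta_0$. Lemma \ref{growth} and the bounds on $\mu$ give
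\begin{equation}\label{epsgam}
C^{-1}NE\big[(1\wedge(M/a_N))^2;M>2\big]\le\gamma_N\le C\eps_N.
\end{equation}
The event $\{M\le2\}$ contributes at most $4N/a_N^2\le4/N$ to $\eps_N$. Hence $\eps_N\to0$ if and only if $\gamma_N\to0$.

\begin{lemma}\label{bulk}
Suppose that $\gamma_N\to0$. Then $(S-X_1)/a_N\to1$ in probability, and the event
$$B_N\coloneqq\{S-X_i-X_j\ge a_N/8\text{ for all }i\ne j\}$$
satisfies $P(B_N^c)=o(\gamma_N)$.
\end{lemma}

\begin{proof}
Lemma \ref{array} with $\theta=(1,0)$ gives $S/a_N\to1$ and $\sum_i(X_i/a_N)^2\to0$ in probability. This proves the first claim.

If $N\ge4$ and $a_N\le4N$, then $B_N$ is certain, because every family has at least one member. So suppose that $a_N>4N$. The event $\{M\le2\}$ then contributes at most $1/2$ to $L_N(a_N)=1$. By Jensen's inequality, $\{M>2\}$ contributes at least $1/(4N)$ to $\eps_N$, whereas $\{M\le2\}$ contributes at most $1/(4N)$. By \eqref{epsgam}, it follows that $\eps_N\le C\gamma_N$.

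Let $V_i\coloneqq(X_i/a_N)\wedge(1/8)$. By Lemma \ref{growth}, $NE[V_1^2]\le C_0\eps_N$ for a constant $C_0$. Using $z\wedge(1/8)\ge z-2z^2$ and $NP(M>a_N)\le\eps_N$, we get
$$NE[V_1]\ge NE\big[M/a_N-C(M/a_N)^2;\ M\le a_N\big]\ge1-C\eps_N\ge7/8$$
for large $N$. On $B_N^c$ we have $\sum_iV_i<3/8$. Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$, Markov's inequality gives, for $t>0$,
$$P(B_N^c)\le e^{3t/8}E[e^{-tV_1}]^N\le\exp\big(-t/2+C_0\eps_Nt^2/2\big).$$
Taking $t=1/(2C_0\eps_N)$ yields $P(B_N^c)\le e^{-1/(8C_0\eps_N)}=o(\eps_N)=o(\gamma_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contthm}]
If $c_N\to0$, then $G_N\to0$ by \eqref{czero}. Applying \eqref{sigconv} to the trivial system with $v=1$ gives $\sigma_N^{a_N}\to\delta_0$, so $\gamma_N\to0$.

From now on, assume that $\gamma_N\to0$. The probability that $k\ge2$ given lineages merge in one step is $\phi_N(k)=E[\sum_i(X_i)_k/(S)_k]$. The sum is at most $1$, and $B_N$ is symmetric in the families, so $NE[(X_1)_k/(S)_k;B_N^c]\le P(B_N^c)$. Let $\bar S\coloneqq S-X_1$. As $\{\bar S<a_N/8\}\subset B_N^c$, Lemma \ref{bulk} gives
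$$\phi_N(k)=NE\Big[\frac{(X_1)_k}{(X_1+\bar S)_k};\ \bar S\ge a_N/8\Big]+o(\gamma_N).$$
The random variables
$$\sup_{x\ge0}\Big|\frac{(x+a_N)^k}{(x+\bar S)_k}\1_{\{\bar S\ge a_N/8\}}-1\Big|$$
are uniformly bounded for large $N$ and tend to zero in probability. Using the independence of $X_1$ and $\bar S$, and then Lemma \ref{single}, we obtain
$$\phi_N(k)=(1+o(1))NE\Big[\frac{(X_1)_k}{(X_1+a_N)^k}\Big]+o(\gamma_N)=\gamma_N\Big(\int y^{k-2}\Lambda_{\pi_N}(\dd y)+o(1)\Big).$$
The case $k=2$ gives $c_N\sim\gamma_N$.

On $B_N$ we have $(S)_4\ge C^{-1}(X_1+a_N)^2(X_2+a_N)^2$ for large $N$. So the probability that two given disjoint pairs of lineages merge into two different ancestors is at most
$$P(B_N^c)+C\Big(NE\Big[\frac{(X_1)_2}{(X_1+a_N)^2}\Big]\Big)^2=o(\gamma_N).$$
Thus $q_{n,N}(\xi)\to0$ if $\xi$ has two or more blocks that are not singletons. If $\xi$ has exactly one such block, of size $k$, inclusion--exclusion gives
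\begin{equation}\label{rates}
q_{n,N}(\xi)=\sum_{j=0}^{n-k}(-1)^j\binom{n-k}j\frac{\phi_N(k+j)}{c_N}+o(1)=\int y^{k-2}(1-y)^{n-k}\Lambda_{\pi_N}(\dd y)+o(1).
\end{equation}
By Lemma \ref{onestep}, the genealogy converges if and only if $\Lambda_{\pi_N}$ converges weakly to some $\Lambda$, and the limit is then the $\Lambda$-coalescent.

The map $\pi\mapsto\Lambda_\pi$ is continuous on a compact space, so it remains to show that it is injective under (A3). We have $\Lambda_\pi(\{0\})=\pi(\{0\})$ and $\Lambda_\pi(\{1\})=\pi(\{\infty\})$. On $(0,1)$, the measure $y^{-2}\Lambda_\pi(\dd y)$ is the image of $\eta^W$ under $z\mapsto z/(1+z)$, where $\eta(\dd\kappa)=\pi(\dd\kappa)/\mu(\kappa)$ on $(0,\infty)$. Hence (A3) gives injectivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{summer}]
We have $G_N=\hat G_N\to0$ and $M_N/a_N=\hat M_N/\hat a_N$. For Yule growth, $w(M_N)-w(\hat M_N)=(1-e^{-u_N})/\hat M_N$. So \eqref{pidef} gives
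$$\gamma_N\pi_N(\dd\kappa)=\hat\gamma_N\hat\pi_N(\dd\kappa)+k_N\,\frac{\mu(\kappa)}{2\kappa(1\wedge\kappa)}\,\sigma_N^{a_N}(\dd\kappa).$$
The fraction is continuous on $[0,\infty]$ and equals $1$ at $0$, and $\sigma_N^{a_N}\to\delta_0$. Both claims now follow from Theorem \ref{contthm}.
\end{proof}

\section{Classifying the possible limits}\label{classsec}

\begin{proof}[Proof of Theorem \ref{allthm}]
Pass to a subsequence along which $G_N$ and $\pi_N$ converge and $\rho_Nc_N\to\rho'\in[0,\infty]$. Two lineages are still separate at time $t$ with probability $(1-c_N)^{\lfloor\rho_Nt\rfloor}$. If $\rho'=0$, the limit for $n=2$ is constant, which we have excluded. If $\rho'=\infty$, the pair has merged at every positive time in the limit, which contradicts right-continuity at $0$. Hence $0<\rho'<\infty$.

If $G_N\to0$, then \eqref{czero} and \eqref{rates} give the first alternative, with $\rho=\rho'$. Otherwise, Proposition \ref{mainprop} shows that $c_N\to c>0$ and gives the second alternative, with $\rho=\rho'/c$. Neither step uses (A3).

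For the converse, first let $\cL$ be a layer system with function $G$. Define
$$G^{(N)}(v)\coloneqq\begin{cases}0,&v<1/N,\\(1-1/N)G(v),&1/N\le v<N,\\v,&v\ge N.\end{cases}$$
Then $G^{(N)}\in\cG$ and $G^{(N)}\to G$. The system of $G^{(N)}$ has the single layer $(0,N)$, and $G^{(N)}$ jumps at $N$. By the proof of Lemma \ref{bij}, the type of this layer is $(0,\eta)$, where $\eta$ has mass $N$ and is concentrated on the compact interval $[x(N),x(1/N)]\subset(0,\infty)$. Dilate $\eta$ so that $x(N)=2$, and let $M_N$ have law $\eta/N$. Then $G_N=G^{(N)}$, and Proposition \ref{mainprop} gives the desired limit with $\rho_N=\rho$.

Next, let $\pi$ be a probability measure on $[0,\infty]$. The following is a variant of the construction in \cite[Section 6]{cgsw}. Let $\pi^{(N)}$ be the image of $\pi$ under $\kappa\mapsto(\kappa\vee N^{-1/4})\wedge N$. For large $N$, let $M_N=\kappa N$ with probability $N^{-3}\pi^{(N)}(\dd\kappa)/\mu(\kappa)$, and let $M_N=1$ otherwise. Then $P(M_N>1)\le CN^{-5/2}$, so $L_N(Ny)\to1/y$ and $a_N/N\to1$. The measure $N^2\gamma_N\pi_N$ is the image under $\kappa\mapsto\kappa N/a_N$ of
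$$w(\kappa N)\,\frac{\mu(\kappa N/a_N)}{\mu(\kappa)}\,\pi^{(N)}(\dd\kappa),$$
and the density here tends to $1$ uniformly on $[N^{-1/4},N]$. Thus $\gamma_N\sim N^{-2}$ and $\pi_N\to\pi$. By \eqref{rates}, we obtain the desired limit with $\rho_N=\rho/c_N$.
\end{proof}

\section{Fixed distributions}\label{fixsec}

Suppose that $M_N=_dM$. Then $x_N(v)=x_1(v/N)$ and $G_N(v)=NG_1(v/N)$. Define
$$h(x)\coloneqq\frac{xP(M\ge x)}{\int_0^xP(M\ge y)\,\dd y},\qquad V(x)\coloneqq E\big[(1\wedge(M/x))^2\big]=\frac1{x^2}\int_0^x2yP(M>y)\,\dd y,$$
so that $G_N(v)=v\,h(x_N(v))$ for $v<N$. We use the following standard consequences of Karamata's theorem, its converse, and the monotone density theorem; see \cite[Sections 1.5--1.7 and 8.1]{bgt}.
\begin{itemize}
\item For $0\le\alpha<1$, the tail of $M$ is regularly varying with index $-\alpha$ if and only if $h(x)\to1-\alpha$. If the tail has index $-1$, then $h(x)\to0$.
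\item For $0\le\alpha<2$, the function $V$ is regularly varying with index $-\alpha$ if and only if the tail of $M$ is. It has index $-2$ if and only if $E[M^2;M\le x]$ is slowly varying.
\end{itemize}
We also need a lower bound for $c_N$. Since $\sum_i(X_i)_2\ge S^2/N-S$, the law of large numbers gives
\begin{equation}\label{clower}
Nc_N\ge E[1-N/S]\to1-1/E[M]>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{fixthm}]
\emph{Discrete time.} In case 3, we have $G_N(v)\to(1-\alpha)v$. For $\alpha=0$ this corresponds to the empty system. For $\alpha>0$ it corresponds to the single layer $(0,\infty)$, with $x(v)=v^{-1/\alpha}$, $b=0$ and $\eta[x,\infty)=(1-\alpha)x^{-\alpha}$. Then $\eta^W$ is a multiple of $\eta$, so the merger law is $\mathrm{PD}(\alpha,0)$.

Conversely, suppose that the genealogy converges and $c_N\not\to0$. By Lemma \ref{onestep}, $c_N$ has a positive limit and the chains converge. By Lemma \ref{unique}, all subsequential limits of $G_N$ have the same weights. Let $G$ be the limit along a subsequence $(N_j)$. For $t>0$, the limit along $(\lfloor tN_j\rfloor)$ is $G^t(v)\coloneqq tG(v/t)$, whose layers are those of $G$ multiplied by $t$. The countable set of lengths of bounded layers is therefore invariant under multiplication by every $t>0$, so it is empty. An unbounded layer $(l,\infty)$ must satisfy $e^{-l}=e^{-tl}$, so $l=0$.

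Thus the system is empty or has the single layer $(0,\infty)$. In either case it is determined by its weights. Hence $G_N\to G$ along the whole sequence, and $G^t=G$ for all $t$. This forces $G(v)=\beta v$ for some $\beta\le1$, and $\beta>0$ by \eqref{czero}. By monotonicity, the convergence is uniform on $[1,2]$. Every large $x$ is of the form $x_N(v)$ with $v\in[1,2]$, so $h(x)\to\beta$. We are therefore in case 3, with $\alpha=1-\beta$.

\emph{Continuous time.} In cases 1 and 2, we have $c_N\to0$. For $\alpha=1$, this follows from $h(x)\to0$ and \eqref{czero}. Otherwise, it follows from $\eps_N=NV(a_N)\le a_NV(a_N)\to0$.

Now assume only that $c_N\to0$. Then $G_N\to0$, so $x_N(v)/a_N\to1/v$ by Lemma \ref{scales}. By monotonicity in $v$, and since $a_{N'}=x_N(N/N')$,
\begin{equation}\label{aratio}
a_{N'}/a_N\to1\quad\text{whenever }N'/N\to1.
\end{equation}
Define the probability measures
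$$\tilde\pi_N(A)\coloneqq E\big[(1\wedge(M/a_N))^2;\ M/a_N\in A\big]\big/V(a_N).$$
Then $\int f_y^2\,\dd\tilde\pi_N=V(ya_N)/V(a_N)$. Since $f_y(\kappa)^2=f_{y^2}(\kappa^2)$, the discussion after \eqref{fy} shows that $\tilde\pi_N$ converges if and only if these ratios converge for every $y$. For all $x$ and $y$, the ratio $V(yx)/V(x)$ lies between $1$ and $y^{-2}$. In view of \eqref{aratio}, it follows that $\tilde\pi_N$ converges if and only if $V$ is regularly varying. The index $-\alpha$ then satisfies $1\le\alpha\le2$, because $\alpha<1$ would put us in case 3. The limit $\tilde\pi$ is $\delta_0$ if $\alpha=2$. Otherwise it is proportional to $(1\wedge\kappa)^2\kappa^{-1-\alpha}\dd\kappa$.

The measure $\pi_N$ is obtained from $\tilde\pi_N$ by multiplying by $w(a_N\kappa)\mu(\kappa)/(1\wedge\kappa)^2$ and normalizing. If $E[M^2]<\infty$, then $\tilde\pi_N\to\delta_0$ and $\pi_N\le C\tilde\pi_N$, so $\pi_N\to\delta_0$ as well. If $E[M^2]=\infty$, then $\tilde\pi_N([0,K/a_N])\le K^2/E[(M\wedge a_N)^2]\to0$ for every $K$, so the factor $w$ can be replaced by $1$. The remaining factor is positive and continuous on $[0,\infty]$. In both cases, $\pi_N$ converges if and only if $\tilde\pi_N$ does.

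By Theorem \ref{contthm}, the genealogy therefore converges exactly in cases 1 and 2. In case 1, $\pi=\delta_0$. In case 2, the measure $\eta=\pi/\mu$ is proportional to $\kappa^{-1-\alpha}\dd\kappa$, and so is $\eta^W$. The substitution $y=z/(1+z)$ shows that $\Lambda_\pi$ has density proportional to $y^{1-\alpha}(1-y)^{\alpha-1}$.

\emph{Truncation.} Replacing $M$ by $M\wedge K_N$ changes each one-step probability by at most $NP(M>K_N)=o(1/N)$. This is $o(c_N)$ by \eqref{clower}, so the last claim follows from Lemma \ref{onestep}.
\end{proof}

This also completes the proof of Theorem \ref{genthm}.

\begin{proof}[Proof of Corollary \ref{gwcor}]
Let $p\coloneqq P(X\ge1)$. We mark with a plus sign the quantities for the model whose family sizes have the law of $X$ conditioned on $X\ge1$. Theorem \ref{fixthm} applies to this model through the rounding growth law, and its three conditions are not affected by the conditioning.

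We claim that, if $K,K'\to\infty$ and $K'/K\to1$, then
\begin{equation}\label{stable}
c^+_{K'}/c^+_K\to1\qquad\text{and}\qquad q^+_{n,K'}(\xi)-q^+_{n,K}(\xi)\to0.
\end{equation}
We may assume that $G_K$ and $\pi_K$ converge. By scaling, $G_{K'}$ has the same limit $G$ as $G_K$. If $G\ne0$, the claim follows from Proposition \ref{mainprop}. If $G=0$, then $a_{K'}/a_K\to1$ as in \eqref{aratio}. By \eqref{pidef}, it follows that $\gamma_{K'}\sim\gamma_K$ and that $\pi_{K'}$ has the same limit as $\pi_K$. The claim then follows from Theorem \ref{contthm} and \eqref{rates}.

In the original model, the number $K$ of nonempty families is binomial with parameters $N$ and $p$. Given $K$, these families have the law of the families in the plus model of size $K$. By Hoeffding's inequality and Cram\'er's bound, the events $\{|K-pN|>N^{3/4}\}$ and $\{S_N<N\}$ have probability $o(1/N)$. Therefore, for $\xi$ other than the partition into singletons,
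$$P(\Psi_{n,N}(1)=\xi)=E\big[c_K^+q^+_{n,K}(\xi);\ |K-pN|\le N^{3/4}\big]+o(1/N).$$
By \eqref{clower} and \eqref{stable}, we get $c_N\sim c^+_{\lfloor pN\rfloor}$ and $q_{n,N}(\xi)-q^+_{n,\lfloor pN\rfloor}(\xi)\to0$. Since $\lfloor pN\rfloor$ runs through all positive integers, the result follows from Lemma \ref{onestep}, which holds for any Cannings model, and Theorem \ref{fixthm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an72} K. B. Athreya and P. E. Ney (1972). {\it Branching Processes}. Springer.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). {\it Regular Variation}. Cambridge University Press.

\bibitem{cgsw} F. Cordero, A. Gonz\'alez Casanova, J. Schweinsberg and M. Wilke-Berenguer (2020). $\Lambda$-coalescents arising in populations with dormancy. arXiv:2009.09418. Statement numbers refer to the version of September 2020.

\bibitem{fjt} A. Fuchs, A. Joffe and J. L. Teugels (2002). Expectation of the ratio of the sum of squares to the square of the sum: exact and asymptotic results. {\it Theory Probab. Appl.} {\bf 46}, 243--255.

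\bibitem{hm22} T. Huillet and M. M\"ohle (2021). Asymptotic genealogies for a class of generalized Wright--Fisher models. arXiv:2106.10939.

\bibitem{king75} J. F. C. Kingman (1975). Random discrete distributions. {\it J. Roy. Statist. Soc. Ser. B} {\bf 37}, 1--22.

\bibitem{lev} E. Levien (2023). Coalescent processes emerging from large deviations. arXiv:2308.14715.

\bibitem{mz} D. M. Mason and J. Zinn (2005). When does a randomly weighted self-normalized sum converge in distribution? {\it Electron. Commun. Probab.} {\bf 10}, 70--81.

\bibitem{mosa01} M. M\"ohle and S. Sagitov (2001). A classification of coalescent processes for haploid exchangeable population models. {\it Ann. Probab.} {\bf 29}, 1547--1562.

\bibitem{pit99} J. Pitman (1999). Coalescents with multiple collisions. {\it Ann. Probab.} {\bf 27}, 1870--1902.

\bibitem{pit03} J. Pitman (2003). Poisson--Kingman partitions. In {\it Statistics and Science: A Festschrift for Terry Speed}, IMS Lecture Notes Monogr. Ser. {\bf 40}, 1--34.

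\bibitem{pit06} J. Pitman (2006). {\it Combinatorial Stochastic Processes}. Lecture Notes in Math. {\bf 1875}, Springer.

\bibitem{sag99} S. Sagitov (1999). The general coalescent with asynchronous mergers of ancestral lines. {\it J. Appl. Probab.} {\bf 36}, 1116--1125.

\bibitem{sch03} J. Schweinsberg (2003). Coalescent processes obtained from supercritical Galton--Watson processes. {\it Stochastic Process. Appl.} {\bf 106}, 107--139.

\bibitem{sw} A. Siri-J\'egousse and A. H. Wences (2022). Exchangeable coalescents beyond the Cannings class. arXiv:2212.02154.

\bibitem{tav87} S. Tavar\'e (1987). The birth process with immigration, and the genealogical structure of large populations. {\it J. Math. Biol.} {\bf 25}, 161--168.

\bibitem{wv19} E. S. Wright and K. H. Vetsigian (2019). Stochastic exits from dormancy give rise to heavy-tailed distributions of descendants in bacterial populations. {\it Mol. Ecol.} {\bf 28}, 3915--3928.

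\end{thebibliography}
\end{document}
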